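# Deep holes are universal cold spots for all root lattices and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a root lattice or the dual of a root lattice. We prove that, for every $\alpha>0$, the minimizers of $x\mapsto\sum_{v\in L}e^{-\alpha|x-v|^2}$ are exactly the deep holes of $L$. For these lattices this settles an open question of Bachoc, Moustrou, Vallentin and Zimmermann. It extends Baernstein's theorem on the hexagonal lattice to every dimension, including the face-centred and body-centred cubic lattices, $D_4$ and $E_8$. The main tool is a theta-function version of the critical point method of Garibaldi, Guralnick and Rains.

## 1. Introduction

Let $L\subset\mathbb R^n$ be a lattice. A *deep hole* is a point at maximal distance from $L$. A *cold spot* for $\alpha>0$ is a global minimizer of $\sum_{v\in L}e^{-\alpha|x-v|^2}$. A cold spot is *stable* if it is a cold spot for all large $\alpha$, and *universal* if it is one for all $\alpha>0$.

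Put $t=\pi^2/\alpha$ and $q=e^{-t}$. By Poisson summation, the cold spots are the minimizers of the heat kernel of $\mathbb R^n/L$:
$$
u_L(x,t)=\sum_{w\in L^*}q^{|w|^2}e^{2\pi i\,w\cdot x}
=\operatorname{covol}(L)\,(\pi/t)^{n/2}\sum_{v\in L}e^{-\alpha|x-v|^2}.
$$

### Previous results

- Baernstein [Ba] proved in 1997 that the deep holes of the hexagonal lattice $A_2$ are universal cold spots. The same holds for rectangular lattices, by the one-dimensional case.
- Bétermin and Petrache [BP] showed that cold spots tend to deep holes as $\alpha\to\infty$.
- Bachoc, Moustrou, Vallentin and Zimmermann [BMVZ] proved that deep holes are *stable* cold spots for root lattices, $E_6^*$, $E_7^*$, the Coxeter–Todd lattice and the Barnes–Wall lattice. Their explicit ranges are $\alpha\ge23$ for $E_8$ and $\alpha\ge5$ for $D_4$. They also showed that generic lattices and the Leech lattice have no stable cold spots.
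- Chen, Long and Zhang [CLZ] recently classified the critical points for all two-dimensional lattices.

In [BMVZ, §1] it is asked whether these stable cold spots are universal. Even stability is left open there for $A_n^*$ ($n\ge3$) and $D_n^*$ ($n\ge5$). To my knowledge, universality was not known for any indecomposable lattice of dimension at least 3.

### New results

Write $E(q)=\prod_{m\ge1}(1-q^m)$ and $\theta_4(q)=\sum_{m\in\mathbb Z}(-1)^mq^{m^2}$.

**Theorem.** *Let $L$ be one of $A_n$, $A_n^*$ $(n\ge1)$, $D_n$, $D_n^*$ $(n\ge4)$, $E_6$, $E_6^*$, $E_7$, $E_7^*$, $E_8$, or an orthogonal sum of rescaled copies of these. For every $\alpha>0$, the cold spots of $L$ are exactly its deep holes.*

The proof also gives these product formulas.

| $L$ | $\min_x u_L(x,t)$ |
|---|---|
| $A_{N-1}^*$ | $E(q^2)^N/E(q^{2N})$ |
| $D_n$ | $\theta_4(q)^n$ |
| $D_n^*$, $n$ even | $\theta_4(q^2)^n$ |
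| $D_n^*$, $n$ odd | $\theta_4(q^2)^{n-1}\theta_4(q^4)$ |
| $E_6^*$ | $E(q^2)^9/E(q^6)^3$ |
| $E_7^*$ | $\theta_4(q^2)^7$ |
| $E_8$ | $\theta_4(q^2)^8$ |

**Corollary.** *For these lattices, the deep holes minimize $\sum_{v\in L}f(|x-v|^2)$ for every completely monotonic $f$. They are also exactly the minimizers of the Green function of $\mathbb R^n/L$.*

Indeed, $f$ is a positive mixture of exponentials by Bernstein's theorem, and the Green function is a positive multiple of $\int_0^\infty(u_L-1)\,dt$.

The Coxeter–Todd and Barnes–Wall lattices are the two cases of the question in [BMVZ] that are not settled here.

### Method

Garibaldi, Guralnick and Rains [GGR] minimize class functions on compact Lie groups by writing the critical point equations in Weyl-invariant coordinates. In rank one the equation is $(\tau^2-4)\partial_\tau f=0$, where $\tau$ is the trace. So a critical point either lies on a wall, where the Jacobian vanishes, or satisfies a simpler equation. Critical points are then sorted by their centralizers, the most degenerate being the corners of the alcove.

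We carry this idea over to theta functions. The Jacobian becomes a Wronskian that vanishes only on the walls. Off a wall, criticality determines the *second* derivative across that wall (Lemma 1). The corners then control the Laplacian at a cold spot, and the heat equation turns this into a sharp bound on the minimum (Lemma 2). The use of the heat equation in this problem goes back to [Ba].

This method treats $E_8$, $E_7^*$, $E_7$, $A_n$ and $E_6^*$. The other four cases follow from direct inequalities in §7. No computer calculation is used.

## 2. Preliminaries

Both $u_L$ and the set of deep holes factor over orthogonal sums, so we may assume that $L$ is one of the named lattices. For each of them the deep holes form a single orbit under the affine isometries of $L$ [CS1, Chs. 4 and 21], [CS2]. Also
$$-\alpha^{-1}\log\sum_{v\in L} e^{-\alpha|x-v|^2}\to\operatorname{dist}(x,L)^2\qquad(\alpha\to\infty),$$
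so a universal cold spot is a deep hole. Hence **it suffices to show that the set of cold spots does not depend on $t$.**

We use Jacobi's functions in the normalization
$$
\vartheta_3(s,q)=\sum_{m\in\mathbb Z}q^{m^2}e^{2\pi ims},\qquad
\vartheta_2(s,q)=\sum_{m\in\mathbb Z+\frac12}q^{m^2}e^{2\pi ims},
$$
with $\vartheta_4(s)=\vartheta_3(s+\frac12)$ and $\vartheta_1(s)=-\vartheta_2(s+\frac12)$. Put $\theta_k(q)=\vartheta_k(0,q)$. An omitted nome is $q$. The following identities are classical [WW, Ch. 21], [BB, Chs. 2–4]:
$$
\vartheta_3(s)=E(q^2)\prod_{m\ge1}(1+2q^{2m-1}\cos2\pi s+q^{4m-2}),\qquad
\frac{\vartheta_1(s)}{\vartheta_1'(0)}=\frac{\sin\pi s}{\pi}\prod_{m\ge1}\Big(1+\frac{\sin^2\pi s}{\sinh^2mt}\Big),\tag{1}
$$
$$
\vartheta_3(s)\vartheta_4(s)=\theta_4(q^2)\vartheta_4(2s,q^2),\qquad
\vartheta_3(s)+\vartheta_4(s)=2\vartheta_3(2s,q^4),\tag{2}
$$
$$
\vartheta_3(s)^4-\vartheta_2(s)^4=\theta_4^3\,\vartheta_4(2s),\tag{3}
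$$
$$
\theta_2^2\,\vartheta_k(s)^2=\vartheta_k(0)^2\vartheta_2(s)^2+\vartheta_k(\tfrac12)^2\vartheta_1(s)^2,\tag{4}
$$
$$
\theta_3^2+\theta_4^2=2\theta_3(q^2)^2,\qquad
\theta_3-\theta_4=2\theta_2(q^4),\qquad
q\partial_q\log(\theta_3/\theta_4)=\tfrac14\theta_2^4,\tag{5}
$$
$$
\theta_3(q)\theta_3(q^3)=\theta_4(q)\theta_4(q^3)+\theta_2(q)\theta_2(q^3).\tag{6}
$$
We also use $\vartheta_1'(0)=\pi\theta_2\theta_3\theta_4$ and $\theta_4=E(q)^2/E(q^2)$. By (1), $\vartheta_3$ is positive and strictly decreasing on $[0,\frac12]$, and $\partial_t\theta_3<0<\partial_t\theta_4$. Since its Fourier coefficients are positive, $u_L$ attains its maximum only on $L$.

## 3. Critical points and the heat flow

Let $\Phi$ be an irreducible root system whose roots all have squared length 2. Let $Q$ be its root lattice and $P=Q^*$. Let $L$ be $Q$ or $P$, and write $u=u_L$. Define the quadratic form
$$
H_x(y)=\frac{\partial_y^2u(x,t)}{4\pi^2\,u(x,t)},
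$$
where $\partial_y$ is the derivative along the vector $y$. The heat equation reads $\operatorname{tr}H_x=\partial_t\log u(x,t)$. At a cold spot, $H_x$ is positive semidefinite. Put
$$\Phi_x=\{\beta\in\Phi:\beta\cdot x\in\mathbb Z\}.$$

**Lemma 1.** *If $x$ is a critical point of $u(\cdot,t)$ and $\beta\in\Phi\setminus\Phi_x$, then $H_x(\beta)=\kappa(\beta\cdot x)$, where*
$$
\kappa(s)=-\partial_t\log\left|\frac{\vartheta_1(s)}{\vartheta_1'(0)}\right|
=\sum_{m\ge1}\frac{2m\coth(mt)\,\sin^2\pi s}{\sinh^2mt+\sin^2\pi s}.
$$

*Proof.* Write $x=x'+s\beta/2$ with $x'\perp\beta$, so that $s=\beta\cdot x$. Each $w\in L^*$ has the form $w'+m\beta/2$ with $w'\perp\beta$ and $m\in\mathbb Z$. Since $\beta\in L^*$,
$$
u=Af_0(s)+Bf_1(s),\qquad f_j(s)=\sum_{m\equiv j\ (2)}q^{m^2/2}e^{\pi ims},\tag{7}
$$
where $A$ and $B$ do not depend on $s$. Moreover $H_x(\beta)=u_{ss}/(\pi^2u)$.

Put $\mathcal W=f_0f_1'-f_1f_0'$ and $\mathcal V=f_0''f_1'-f_1''f_0'$. Expand both as double sums over even $m$ and odd $m'$. Substitute $k=m'+m$ and $l=m'-m$, which run over the odd integers with $k\equiv l\pmod 4$. This gives
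$$
\mathcal W=\pi i\sum_{k,l} l\,q^{(k^2+l^2)/4}e^{\pi iks}=-\tfrac12\vartheta_1'(0)\vartheta_1(s),
\qquad
\mathcal V=\pi^3i\sum_{k,l}\frac{k^2-l^2}{4}\,l\,q^{(k^2+l^2)/4}e^{\pi iks}.
$$
Inserting $k^2/4$ applies $-\partial_t$ to the factor $\vartheta_1(s)$. Inserting $l^2/4$ applies $-\partial_t$ to the factor $\vartheta_1'(0)$. Hence $\mathcal V=\pi^2\kappa(s)\mathcal W$.

Since $s\notin\mathbb Z$, we have $\mathcal W\ne0$. So $u_s=0$ forces $(A,B)=\lambda(f_1'(s),-f_0'(s))$ for some $\lambda$. Then $u=\lambda\mathcal W$ and $u_{ss}=\lambda\mathcal V$, which proves the claim. The series for $\kappa$ follows from (1). ∎

The series shows that $\kappa$ is a strictly increasing concave function of $\sin^2\pi s$. In particular $\kappa(s)\le\kappa(\frac12)$. Setting $b(q)=E(q^2)^3/E(q^6)$, we have
$$
\kappa(\tfrac12)=\partial_t\log(\theta_3\theta_4),\qquad \kappa(\tfrac13)=\partial_t\log b(q).\tag{8}
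$$

The next lemma is a standard type of maximum principle.

**Lemma 2.** *Fix a point $c$. Suppose that $\operatorname{tr}H_x\le\operatorname{tr}H_c$ for every $t$ and every cold spot $x$ at time $t$. Then $c$ is a universal cold spot, and every cold spot $x$ satisfies $\operatorname{tr}H_x=\operatorname{tr}H_c$.*

*Proof.* Let $g_x(t)=\log\big(u(x,t)/u(c,t)\big)$ and $g=\min_xg_x$. Then $g\le0$, $g$ is locally Lipschitz, and $g(t)\to0$ as $t\to\infty$.

Suppose $g$ is differentiable at $t$ and $x$ is a cold spot at time $t$. The function $g_x-g\ge0$ vanishes at $t$, so
$$g'(t)=g_x'(t)=\operatorname{tr}H_x-\operatorname{tr}H_c\le0.$$
Thus $g$ is nonincreasing with limit $0$, so $g\equiv0$. The same computation now applies at every $t$ and gives the equality. ∎

If $h$ is the Coxeter number of $\Phi$, then $\sum_{\beta\in\Phi}H(\beta)=2h\operatorname{tr}H$ for every quadratic form $H$.

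**Lemma 3.** *Let $x$ be a cold spot. Let $\Psi\supset\Phi_x$ be a subsystem whose components have Coxeter numbers at most $h'<h$. Then*
$$\operatorname{tr}H_x\le\frac{|\Phi|-|\Psi|}{2(h-h')}\,\kappa(\tfrac12).$$

*Proof.* Since $H_x\ge0$, we have $\sum_{\beta\in\Psi}H_x(\beta)\le2h'\operatorname{tr}H_x$. Apply Lemma 1 to the remaining roots. ∎

The function $u$ is invariant under the affine Weyl group, so we may move $x$ into the closed fundamental alcove. If $v$ is a vertex of the smallest face containing $x$, then $\Phi_x\subset\Phi_v$. The type of $\Phi_v$ is obtained by deleting the corresponding node from the extended Dynkin diagram. These vertices are the corners of [GGR].

## 4. The lattices $E_8$ and $E_7^*$

In the standard coordinates for $E_8$,
$$u(x)=\frac12\sum_{k=1}^4\prod_{i=1}^8\vartheta_k(x_i).$$
Let $c=(\frac12,\frac12,\frac12,\frac12,0,0,0,0)$. Then $u(c)=\theta_3^4\theta_4^4=\theta_4(q^2)^8$. By (8), $\operatorname{tr}H_c=4\kappa(\frac12)$.

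**Step 1: no cold spot lies in a plane spanned by an $A_2$ subsystem.** All such planes are conjugate, so take $x=(y,y,z,z,z,z,z,z)$. The products with $k=1,2$ are nonnegative. By the AM–GM inequality and (2),
$$u(x)\ge\prod_i\big(\vartheta_3(x_i)\vartheta_4(x_i)\big)^{1/2}\ge\theta_4(q^2)^8.$$
Equality would require $y,z\in\frac12\mathbb Z$ and $\prod\vartheta_3(x_i)=\prod\vartheta_4(x_i)$. This would give $(\theta_3/\theta_4)^{\pm2\pm6}=1$, which is impossible. So $u(x)>u(c)$.

**Step 2: the remaining faces.** The alcove vertices of types $E_8$, $E_7+A_1$ and $E_6+A_2$ lie in the plane $E_6^\perp$, which is spanned by an $A_2$. So the face of a cold spot $x$ has one of the other six vertices $v$.

Let $a$ be the coefficient, in the highest root, of the simple root $\beta_v$ corresponding to $v$. For $0<j<a$ put
$$\Phi^{(j)}=\{\beta:\beta\cdot v\equiv j/a\bmod\mathbb Z\}.$$
These roots lie outside $\Phi_x$. By the standard branching rules for $E_8$, $\Phi^{(j)}$ is the set of weights of a tensor product of minuscule or trivial representations of the components of $\Phi_v$. For $j=1,2,\dots$ in order, the table lists the dimensions of the factors, the squared lengths of the projections of a root to the components, and a coefficient $\omega_j$.

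| $\Phi_v$ | $a$ | $\Phi^{(j)}$ | squared projections | $\omega_j$ |
|---|---|---|---|---|
| $D_8$ | 2 | $128$ | $(2)$ | $4$ |
| $A_8$ | 3 | $84$ | $(2)$ | $4$ |
| $D_5+A_3$ | 4 | $16\otimes4$ | $(\frac54,\frac34)$ | $4$ |
| $A_7+A_1$ | 4 | $28\otimes2;\ 70\otimes1$ | $(\frac32,\frac12);\ (2,0)$ | $2;\ 2$ |
| $2A_4$ | 5 | $5\otimes10;\ 10\otimes5$ | $(\frac45,\frac65);\ (\frac65,\frac45)$ | $2;\ 2$ |
| $A_5+A_2+A_1$ | 6 | $6\otimes3\otimes2;\ 15\otimes3\otimes1;\ 20\otimes1\otimes2$ | $(\frac56,\frac23,\frac12);\ (\frac43,\frac23,0);\ (\frac32,0,\frac12)$ | $1;\ 2;\ 1$ |

The average of $\beta\beta^{\mathsf T}$ over $\Phi^{(j)}$ commutes with the Weyl group of $\Phi_v$, so it acts as a scalar on the span of each component. Its trace there is the listed squared length. In each row, the $\omega$-weighted sum of the listed vectors is the vector of ranks of the components. Hence
$$\sum_j\omega_j\operatorname*{avg}_{\beta\in\Phi^{(j)}}\beta\beta^{\mathsf T}=I,\qquad\sum_j\omega_j=4.$$
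Lemma 1 now gives
$$
\operatorname{tr}H_x=\sum_j\omega_j\operatorname*{avg}_{\beta\in\Phi^{(j)}}\kappa(\beta\cdot x)\le4\kappa(\tfrac12)=\operatorname{tr}H_c.
$$

By Lemma 2, $c$ is a universal cold spot and equality holds here. Since $\beta_v\in\Phi^{(1)}$, we get $\beta_v\cdot x\in\frac12+\mathbb Z$. On the alcove, $0\le\beta_v\cdot x\le1/a$, and the upper bound is attained only at $v$. Thus $a=2$ and $x$ is the $D_8$ vertex. So the cold spots of $E_8$ do not depend on $t$.

**The lattice $E_7^*$.** Take $\beta=e_1+e_5$, so that $\beta\cdot c=\frac12$ and $E_7=E_8\cap\beta^\perp$. In (7) we have $f_1(\frac12)=0$ and $f_0(\frac12)=\theta_4(q^2)$. Therefore
$$u_{E_8}(x'+\beta/4)=\theta_4(q^2)\,u_{E_7^*}(x')\qquad(x'\perp\beta).$$
The hyperplane $\beta\cdot x=\frac12$ contains the cold spot $c$. So the cold spots of $E_7^*$ correspond to the cold spots of $E_8$ in this hyperplane, and they do not depend on $t$. ∎

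## 5. The lattice $E_7$

Let $c\in P\setminus Q$. A cold spot in $P$ lies in $c+Q$.

Suppose a cold spot $x$ is not in $P$. Either its face has a vertex of type $D_6+A_1$, $A_5+A_2$, $2A_3+A_1$ or $A_7$, or it lies on the edge joining the two vertices in $P$ and $\Phi_x=E_6$. With $|\Phi|=126$ and $h=18$, the constants in Lemma 3 are $4,\frac{15}4,\frac{25}7,\frac72,\frac92$ respectively. So $\operatorname{tr}H_x\le\frac92\kappa(\frac12)$. By Lemma 2, the cold spots will be exactly $c+Q$ once we prove
$$\operatorname{tr}H_c\ge6\kappa(\tfrac12).\tag{9}$$

The coset $c+E_7$ consists of the vectors $v/\sqrt2$ with $v\in\mathbb Z^7$ congruent mod 2 to an odd word of the $[7,4]$ Hamming code [CS1]. Seven of these words have weight 3 and one has weight 7. Put $X=\theta_3(q^{1/2})$, $Y=\theta_4(q^{1/2})$ and $r=Y/X\in(0,1)$. Poisson summation, (2) and (5) give
$$u(c)=\tfrac18(7X^4Y^3+Y^7),\qquad(\theta_3\theta_4)^2=\tfrac12XY(X^2+Y^2).$$
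So $u(c)/(\theta_3\theta_4)^{7/2}$ is a constant multiple of $r^{5/4}(7+r^4)(1+r^2)^{-7/4}$. The logarithmic derivative of this function with respect to $\log r$ is
$$\frac{7(1-r^2)^2(5+r^2)}{4(1+r^2)(7+r^4)}.$$
By (3) and (5), $\partial_t\log r=X^4(1-r^4)/8$. Hence
$$
\operatorname{tr}H_c-\tfrac72\kappa(\tfrac12)=\frac{7X^4(1-r^2)^3(5+r^2)}{32(7+r^4)}\ge\tfrac5{32}(X-Y)^4=\tfrac52\,\theta_2(q^2)^4.
$$
Finally,
$$\kappa(\tfrac12)=2\partial_t\log\theta_4(q^2)\le2\partial_t\log\frac{\theta_4(q^2)}{\theta_3(q^2)}=\theta_2(q^2)^4.$$
This proves (9). ∎

## 6. The lattices $A_{N-1}$

The cosets of $Q$ in $P$ are the projections $[k]$ of the sets $\{v\in\mathbb Z^N:\sum v_i=k\}$, for $k$ mod $N$. Define
$$
S_k^N=\sum_{\sum v_i=k}e^{-\alpha(|v|^2-k^2/N)},\qquad
R_k^N=\sum_{\sum v_i=k}(-1)^{v_1-v_2}e^{-\alpha(|v|^2-k^2/N)},
$$
the latter for $N\ge2$. Both sequences are even and $N$-periodic in $k$. The value of $u$ on $[k]$ is proportional to $S_k^N$.

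**Lemma 4.** *(a) $S_k^N$ is strictly decreasing for $0\le k\le N/2$. (b) $R^N_{\lfloor N/2\rfloor}<0$.*

*Proof.* Separating the last coordinate shows that both $X=S$ and $X=R$ satisfy
$$
X_k^{N+1}=\sum_{j\in\mathbb Z}X_j^N\,e^{-\alpha N(N+1)\left(\frac jN-\frac k{N+1}\right)^2}=\sum_{0\le j\le N/2}K_{kj}X_j^N.
$$
Here
$$K_{kj}=\epsilon_j\left[G\big(\tfrac jN-\tfrac k{N+1}\big)+G\big(\tfrac jN+\tfrac k{N+1}\big)\right],\qquad G(y)=\sum_{m\in\mathbb Z}e^{-\alpha N(N+1)(y+m)^2},$$
with $\epsilon_j=\frac12$ for $j\in\{0,N/2\}$ and $\epsilon_j=1$ otherwise. Fix $0\le k<k'\le(N+1)/2$. We use two facts.

(i) *The ratio $K_{k'j}/K_{kj}$ is nondecreasing in $j$.* Up to a constant, $G(y-s)+G(y+s)$ is the transition density of reflecting Brownian motion on $[0,\frac12]$. Its ordered $2\times2$ minors are nonnegative by the Karlin–McGregor theorem [KM].

(ii) *We have $\sum_jK_{kj}>\sum_jK_{k'j}$.* Indeed,
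$$\sum_jK_{kj}=\sum_{m\in\mathbb Z}\exp\Big(-\alpha\tfrac{N+1}N\big(m+\tfrac k{N+1}\big)^2\Big),$$
and a periodized Gaussian is strictly decreasing on $[0,\frac12]$.

For (a), induct from $N=1$. Put $d_j=K_{kj}-K_{k'j}$. By (i) and (ii), there is an index $j_0$ with $d_j>0$ for $j\le j_0$ and $d_j\le0$ for $j>j_0$. Thus
$$S_k^{N+1}-S_{k'}^{N+1}=\sum_jd_jS_j^N\ge S_{j_0}^N\sum_jd_j>0.$$

For (b), put $\phi(z)=\sum_me^{-\alpha m^2}z^m$. Then
$$\sum_{k\in\mathbb Z}R_k^Ne^{-\alpha k^2/N}z^k=\phi(-z)^2\phi(z)^{N-2}.$$
This nonzero function vanishes at $z=e^\alpha>0$, so some $R_k^N$ is negative.

It remains to show that the indices $j\in[0,N/2]$ with $R_j^N<0$ form a final segment. This is clear for $N=2$. Assume it for $N$, let $j_1$ be the first such index, and put $\lambda=K_{k'j_1}/K_{kj_1}>0$. By (i),
$$R_{k'}^{N+1}-\lambda R_k^{N+1}=\sum_j(K_{k'j}-\lambda K_{kj})R_j^N\le0.$$
So $R_k^{N+1}<0$ implies $R_{k'}^{N+1}<0$. ∎

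Let $c\in[\lfloor N/2\rfloor]$. By Lemma 4(a), a cold spot in $P$ lies in $\pm c+Q$.

If a cold spot $x$ is not in $P$, its coordinates are not all congruent mod $\mathbb Z$. So $\Phi_x\subset A_{a-1}+A_{a'-1}$ with $a+a'=N$ and $a\ge a'\ge1$. Lemma 3 gives
$$\operatorname{tr}H_x\le\frac{2aa'}{2(N-a)}\kappa(\tfrac12)\le(N-1)\kappa(\tfrac12).\tag{10}$$

Now let $\beta=e_1-e_2$ and $p=q^{1/2}$. Split the Gaussian sum over $c+Q$ according to the parity of the inner product with $\beta$. This gives
$$u(c+s\beta/2)=a_0\vartheta_3(s/2,p)+a_1\vartheta_4(s/2,p),\qquad a_0,a_1\ge0.$$
Lemma 4(b) says that $a_1\theta_4(p)>a_0\theta_3(p)$. On these two theta functions, $\pi^{-2}\partial_s^2=2\partial_t$. So $H_c(\beta)$ is a convex combination of $2\partial_t\log\theta_3(p)<0$ and $2\partial_t\log\theta_4(p)>0$, with weight greater than $\frac12$ on the latter. By (2) and (8),
$$H_c(\beta)>\partial_t\log\big(\theta_3(p)\theta_4(p)\big)=2\partial_t\log\theta_4(q)>2\kappa(\tfrac12).$$
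Since $c\in P$, the form $H_c$ is Weyl-invariant, hence scalar. Therefore $\operatorname{tr}H_c>(N-1)\kappa(\frac12)$. By (10) and Lemma 2, the cold spots are exactly $\pm c+Q$. ∎

## 7. Four direct cases

### 7.1. The lattices $A_{N-1}^*$

Let $\sum x_i=0$ and $F(s)=\prod_i\vartheta_3(x_i+s)$. Averaging over shifts keeps the Fourier terms $w\in\mathbb Z^N$ with $N\mid\sum w_i$. These are the vectors $w'+m(1,\dots,1)$ with $w'\in A_{N-1}$ and $m\in\mathbb Z$. Hence
$$\frac1N\sum_{k=0}^{N-1}F(s+k/N)=u(x)\,\vartheta_3(Ns,q^N).$$
Apply AM–GM to the left side, take logarithms and integrate over $s\in[0,1]$. By (1), $\int_0^1\log\vartheta_3(s)\,ds=\log E(q^2)$. We obtain
$$u(x)\ge E(q^2)^N/E(q^{2N}).$$

Equality holds exactly when $F$ has period $1/N$. By comparing the complex zeros given by (1), this means that the multiset $\{x_i\bmod\mathbb Z\}$ is invariant under translation by $1/N$. This condition does not depend on $t$. ∎

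### 7.2. The lattices $D_n$, $n\ge4$

Here $u=\prod\vartheta_3(x_i)+\prod\vartheta_2(x_i)$. Put $a_i=|\vartheta_2(x_i)|$ and $d_i=(\theta_4^3\vartheta_4(2x_i))^{1/4}\ge\theta_4$. By Hölder's inequality and (3),
$$\prod a_i+\prod d_i\le\prod(a_i^n+d_i^n)^{1/n}\le\prod(a_i^4+d_i^4)^{1/4}=\prod\vartheta_3(x_i).$$
So $u\ge\prod d_i\ge\theta_4^n$, and equality requires $x\in\frac12\mathbb Z^n$.

If some $x_i\in\frac12+\mathbb Z$, then $u=\prod\vartheta_3(x_i)$, and equality holds exactly when all $x_i\in\frac12+\mathbb Z$. If $x\in\mathbb Z^n$, then $u=\theta_3^n\pm\theta_2^n$, and equality holds exactly when $n=4$ and $\sum x_i$ is odd. These conditions do not depend on $t$. ∎

### 7.3. The lattices $D_n^*$

Write $\vartheta_3(s)=e^{g+\eta}$ and $\vartheta_4(s)=e^{g-\eta}$, and let $g_i,\eta_i$ be the values at $s=x_i$. Then
$$u=\tfrac12\Big(\prod\vartheta_3(x_i)+\prod\vartheta_4(x_i)\Big)=e^{\sum g_i}\cosh\sum\eta_i.$$
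Put $y=\cos2\pi s$ and $\rho_m=2q^{2m-1}/(1+q^{4m-2})$. By (1), $\eta$ is odd and increasing in $y$, with range $[-\eta_0,\eta_0]$ say, and
$$-\frac{dg}{d\eta}=y\,\frac{\sum_m\rho_mw_m}{\sum_mw_m},\qquad w_m=\frac{\rho_m}{1-\rho_m^2y^2}.$$
The weighted mean is positive. It is nondecreasing in $y^2$, because its derivative is the weighted covariance of $\rho_m$ with $\rho_m^2/(1-\rho_m^2y^2)$, an increasing function of $\rho_m$. So $g$ is an even, strictly concave function of $\eta$, minimal at $\pm\eta_0$.

If $n$ is even, it follows that $u\ge(\theta_3\theta_4)^{n/2}$. Equality holds exactly when half of the $x_i$ lie in $\mathbb Z$ and half lie in $\frac12+\mathbb Z$.

Let $n$ be odd and let $x$ be a cold spot. If two of the $\eta_i$ were interior, moving them apart with fixed sum would decrease $u$. So we may assume $\eta_i=\pm\eta_0$ for $i<n$. There are two possibilities.

- If $\sum_{i<n}\eta_i\ne0$, then $|\sum_i\eta_i|\ge\eta_0$. By (2), $u\ge(\theta_3\theta_4)^{(n-1)/2}\theta_3(q^4)$.
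- If $\sum_{i<n}\eta_i=0$, then $u=(\theta_3\theta_4)^{(n-1)/2}\vartheta_3(2x_n,q^4)$.

The minimum occurs exactly in the second case with $x_n\equiv\pm\frac14\bmod\mathbb Z$. For either parity of $n$, the cold spots do not depend on $t$. ∎

### 7.4. The lattice $E_6$

Let $\zeta=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\zeta]$ and $\delta=\sqrt{-3}$. Put $\mathcal O_j=j+\delta\mathcal O$ for $j$ mod 3. Up to scale, $E_6=\bigcup_j\mathcal O_j^3\subset\mathbb C^3$. For $\gamma>0$ put
$$T_j(z)=\sum_{v\in\mathcal O_j}e^{-\gamma|z-v|^2},\qquad F=T_0T_1T_2.$$

**Claim.** *$F(z)\ge F(0)$, with equality only if $z\in\mathcal O$.*

Expand $F$ as a sum over triples $\{v_0,v_1,v_2\}$ with $v_j\in\mathcal O_j$. Let $v_*$ be the centroid of the triple and let $y=\delta v_*\in\mathcal O$. Then
$$\sum_j|z-v_j|^2=|\delta z-y|^2+\sum_j|v_j-v_*|^2.$$
Translation by $e\in\mathcal O$ permutes these triples and changes $y$ by $\delta e$. Hence $F(z)=\sum_j\lambda_jT_j(\delta z)$ for constants $\lambda_j$, where the $j$-th term collects the triples with $y\in\mathcal O_j$.

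The substitution $v_1\mapsto\zeta v_1$ preserves $\sum|v_j|^2$ and shifts $y$ by a fixed nonzero class mod $\delta$. So the three terms are equal at $z=0$. By AM–GM,
$$\frac{F(z)}{F(0)}=\frac13\sum_j\frac{T_j(\delta z)}{T_j(0)}\ge\Big(\frac{F(\delta z)}{F(0)}\Big)^{1/3}.$$
Thus $\mu=\min F/F(0)>0$ satisfies $\mu\ge\mu^{1/3}$, so $\mu\ge1$. If $F(z)=F(0)$, the three ratios have mean 1 and product at least 1, so all equal 1. Then $T_0(\delta z)=T_0(0)$, which forces $z\in\mathcal O$. This proves the claim.

The Gaussian sum over the translate $E_6+(0,1,2)$ is therefore
$$\sum_jT_j(z_1)T_{j+1}(z_2)T_{j+2}(z_3)\ge3\prod_iF(z_i)^{1/3}\ge3F(0),$$
and equality requires $z\in\mathcal O^3$. Put $a=T_0(0)>d=T_1(0)=T_2(0)$. For $z\in\mathcal O^3$, the sum equals $3ad^2=3F(0)$ if the coordinates of $(0,1,2)-z$ are distinct mod $\delta$. Otherwise it equals $a^3+2d^3$ or $a^2d+ad^2+d^3$, both of which are larger. So the minimizers do not depend on $\gamma$. ∎

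## 8. The lattice $E_6^*$

From $E_6=\bigcup_j(A_2+[j])^3$ we get $u=\sum_j\prod_{i=1}^3F_j(y_i)$, where
$$F_j(y)=\sum_{w\in A_2+[j]}q^{|w|^2}e^{2\pi iw\cdot y}.$$
Let $y=(\frac13,0,-\frac13)$. A cyclic permutation of coordinates preserves each $F_j$ and moves $y$ by an element of $A_2^*\setminus A_2$. So $F_1(y)=F_2(y)=0$. By §7.1, $F_0(y)=b(q)$. Thus $c=(y,y,y)$ satisfies
$$u(c)=b(q)^3,\qquad\operatorname{tr}H_c=3\kappa(\tfrac13).$$

We also use the model
$$E_6=\big\{(w_1,\dots,w_5,\sqrt3\,w_6):\ w\in\mathbb Z^6\cup(\mathbb Z+\tfrac12)^6,\ \textstyle\sum w_i\in2\mathbb Z\big\}.$$
In this model, at $x=(x_1,\dots,x_5,z/\sqrt3)$,
$$u=\frac12\sum_{k=1}^4\vartheta_k(z,q^3)\prod_{i=1}^5\vartheta_k(x_i).\tag{11}$$

Let $x$ be a cold spot. We use the fact that isomorphic subsystems of $E_6$ are conjugate under its Weyl group [Dy].

**Step 1: $\Phi_x$ contains no $A_3$.** Otherwise we may assume that it contains $\pm e_i\pm e_j$ for $3\le i<j\le5$. After a translation by $E_6^*$, we have $x_3=x_4=x_5=0$. Put $\lambda_k=q\partial_q\log\theta_k$, so that $\lambda_2,\lambda_3>0>\lambda_4$. By (11),
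$$-2uH_x(e_3)=\sum_{k=2}^4\lambda_k\theta_k^3\,\vartheta_k(z,q^3)\,\vartheta_k(x_1)\vartheta_k(x_2).$$
We show that the right side is positive, which contradicts $H_x\ge0$.

Put $Z_k=|\vartheta_k(z,q^3)|$ and $g_k=|\lambda_k|\theta_k^3Z_k$. By the Cauchy–Schwarz inequality, it suffices to show that
$$D(s)=g_3\vartheta_3(s)^2-g_4\vartheta_4(s)^2-g_2\vartheta_2(s)^2>0$$
for all real $s$. By (4), $\theta_2^2D(s)=D(0)\vartheta_2(s)^2+D(\frac12)\vartheta_1(s)^2$. So we need only check $s=0$ and $s=\frac12$.

Let $r=\theta_4/\theta_3$ and $r'=\theta_4(q^3)/\theta_3(q^3)$. Then $r<r'<1$ and $Z_4/Z_3\le1/r'$. The product formula (1) gives, with $m$ running over the odd positive integers,
$$\lambda_3=\sum_m\frac{2q^m}{(1+q^m)^2},\qquad|\lambda_4|=\sum_m\frac{2q^m}{(1-q^m)^2},\qquad\frac1r=\prod_m\Big(\frac{1+q^m}{1-q^m}\Big)^2.$$
Hence
$$\frac{|\lambda_4|}{\lambda_3}\le\Big(\frac{1+q}{1-q}\Big)^2<\frac{r'}r.$$
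It follows that $D(\frac12)=\theta_3^2\theta_4^2\big(\lambda_3\theta_3Z_3-|\lambda_4|\theta_4Z_4\big)>0$.

Next put $\varepsilon=|\lambda_4|\theta_4^4/(\lambda_3\theta_3^4)<r^3r'$. Differentiating $\theta_2^4=\theta_3^4-\theta_4^4$ gives $\lambda_2\theta_2^4=(1+\varepsilon)\lambda_3\theta_3^4$. By (4), $|\vartheta_2|/\vartheta_3$ is maximal at $0$. Together with (6), this yields
$$\frac{\theta_2Z_2}{\theta_3Z_3}\le1-rr',\qquad\text{while}\qquad\frac{\theta_4Z_4}{\theta_3Z_3}\le\frac r{r'}<1.$$
Therefore
$$\frac{D(0)}{\lambda_3\theta_3^5Z_3}\ge1-\varepsilon-(1+\varepsilon)(1-rr')=rr'-\varepsilon(2-rr')>rr'(1-r^2)^2>0.$$

**Step 2: $\Phi_x$ contains no $4A_1$.** Otherwise we may assume that it contains $e_1\pm e_2$ and $e_3\pm e_4$. Each of the pairs $(x_1,x_2)$ and $(x_3,x_4)$ then lies in $\mathbb Z^2$ or in $(\mathbb Z+\frac12)^2$. By Step 1, the two pairs are of different kinds. So (11) becomes
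$$u(x)=\theta_3^2\theta_4^2\sum_{m+m'\text{ even}}q^{m^2+3m'^2}e^{2\pi i(mx_5+m'z)}.$$
The sum is a value of $u_{A_2^*}$ at nome $q^2$, so it is at least $b(q^2)$ by §7.1. Since $\theta_3^2\theta_4^2=E(q^2)^8/E(q^4)^4$,
$$\frac{u(x)}{u(c)}\ge\frac{E(q^6)^3}{E(q^2)E(q^4)E(q^{12})}>1.$$
The last inequality holds because $E(q^6)^3>E(q^2)$, as one sees by grouping the factors of $E(q^2)$ in threes. This contradicts the minimality of $u(x)$.

**Step 3: conclusion.** By Steps 1 and 2, $\Phi_x$ has at most three components, each of type $A_1$ or $A_2$. So it lies in a subsystem $\Psi$ of type $3A_2$. The roots outside $\Psi$ are $\pm\beta_{ijk}$, where
$$\beta_{ijk}=\mu_i+\mu_j'+\mu_k''\qquad\big((i,j,k)\in(\mathbb Z/3)^3\big)$$
and $\sum\mu_i=\sum\mu_j'=\sum\mu_k''=0$. The Coxeter numbers of $E_6$ and $A_2$ are 12 and 3, so Lemma 1 gives
$$18\operatorname{tr}H_x=\sum_{\beta\notin\Psi}H_x(\beta)=2\sum_{i,j,k}\kappa(\beta_{ijk}\cdot x).$$

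For any choice of signs, the cosets of $\langle(1,\pm1,\pm1)\rangle$ split the 27 roots into nine triples with sum zero. If $s_1+s_2+s_3=0$, then
$$\sum_l\sin^2\pi s_l=\tfrac94-\tfrac14\big|1+e^{2\pi is_1}+e^{-2\pi is_2}\big|^2\le\tfrac94.$$
Since $\kappa$ is concave and strictly increasing in $\sin^2\pi s$, we get $\sum_l\kappa(s_l)\le3\kappa(\frac13)$. Equality requires $s_1\equiv s_2\equiv s_3\equiv\pm\frac13\bmod\mathbb Z$. Summing over the nine triples,
$$\operatorname{tr}H_x\le3\kappa(\tfrac13)=\operatorname{tr}H_c.$$

By Lemma 2, $c$ is a universal cold spot and equality holds. The vectors $(1,\pm1,\pm1)$ generate $(\mathbb Z/3)^3$. So the numbers $\beta_{ijk}\cdot x$ are all congruent to $\frac13$, or all congruent to $-\frac13$. The $\beta_{ijk}$ generate $E_6$, so $\Psi$ determines $x$ modulo $E_6^*$ up to sign. Since all such $\Psi$ are conjugate, the cold spots form a single orbit that does not depend on $t$. This completes the proof of the Theorem. ∎

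**Remark.** As $q\to0$, we have $u_P(x)=1+q^2\sum_{\beta\in\Phi}\cos(2\pi\beta\cdot x)+O(q^4)$. So the $q^2$ coefficients in the table of §1 recover Serre's minima [Se], [GGR] of the adjoint character in the simply laced types. For $E_6$, $E_7$ and $E_8$ these are $-3$, $-7$ and $-8$.

## References

[Ba] A. Baernstein II, *A minimum problem for heat kernels of flat tori*, Contemp. Math. 201 (1997), 227–243.

[BB] J. M. Borwein and P. B. Borwein, *Pi and the AGM*, Wiley, 1987.

[BMVZ] C. Bachoc, P. Moustrou, F. Vallentin and M. C. Zimmermann, *Polarization of lattices: Stable cold spots and spherical designs*, Forum Math. Sigma (2026); arXiv:2502.08819.

[BP] L. Bétermin and M. Petrache, *Dimension reduction techniques for the minimization of theta functions on lattices*, J. Math. Phys. 58 (2017); arXiv:1607.08716.

[CLZ] Z. Chen, C.-G. Long and S. Zhang, *Classification of critical points of heat kernels on flat tori and Riemann theta functions*, arXiv:2611.19067.

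[CS1] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[CS2] J. H. Conway and N. J. A. Sloane, *The cell structures of certain lattices*, in Miscellanea Mathematica, Springer, 1991, 71–107.

[Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.

[GGR] S. Garibaldi, R. M. Guralnick and E. M. Rains, *Invariant derivations and trace bounds*, arXiv, December 2023.

[KM] S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959), 1141–1164.

[Se] J-P. Serre, *On the values of the characters of compact Lie groups*, Oberwolfach Reports 1 (2004), 666–667.

[WW] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
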